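# Monochromatic Excitation of Nonlinear Coherent Modes at Arbitrary Atom Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonance theory of nonlinear coherent modes applies only to condensates with fewer atoms than a limiting number. This restriction is shown to be removable without giving up the monochromatic form of the field. For the three-dimensional Gross-Pitaevskii equation with any coupling of either sign, one pulse of high frequency $\omega$ can add to the Hamiltonian any smooth Hermitian operator of finite rank, with any accuracy and for any prescribed time. The amplitude of the pulse is at most $\omega^{1/4+\eta}$, with $\eta>0$ arbitrarily small. Consequently, the ground state can be converted into any coherent mode, and the two-mode equations, with their critical line, can be realized at every atom number. For localized fields, the exponent $1/4$ cannot be lowered even in the ideal gas.

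## I. Introduction

The stationary solutions of the Gross-Pitaevskii equation in a trap are called nonlinear coherent modes. Yukalov, Yukalova, and Bagnato [1,2] proposed to populate them by a field $V_1\cos\omega t+V_2\sin\omega t$, tuned to the transition frequency $\omega_{21}$ between two modes. By averaging, they derived two-mode equations that display mode locking and a dynamic critical line. The derivation requires the interaction amplitude $\alpha$ and the field amplitude $\beta$ to be much smaller than $\omega_{21}$. The first requirement bounds the atom number by a value $N_0$, which is $10^4$–$10^5$ in the examples of Ref. [2]. The same bound enters the later multimode theory [3]. Power broadening was estimated in Ref. [2] to spoil the two-mode picture after a time $\omega_{21}/\beta^2$.

Two other lines of work bear on this problem. In control theory, a few spatial profiles are fixed and their amplitudes are shaped in time. This gives approximate controllability of linear [4] and logarithmic [5] Schrödinger equations. For the cubic equation, Nersesyan [6] recently proved approximate controllability on tori between nowhere vanishing states, and exact controllability on the circle; see also Ref. [7]. These theorems concern the final state and use general functions of time.

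In Floquet engineering, a periodic drive produces an effective Hamiltonian [8], which can be tailored through the spatial profile of the drive [9]. Guo and Peano [10] obtained arbitrary Hamiltonians for one weakly driven linear oscillator. Onorati et al. [11] characterized the Hamiltonians that can be simulated in systems of qudits. Both universal constructions rely on many temporal harmonics.

Here the field keeps the monochromatic form of Ref. [2], but its frequency is taken high. It then couples the condensate, almost resonantly, to fast atoms, which are populated only virtually. The results are the following.

(1) One such field synthesizes an arbitrary smooth Hermitian operator of finite rank in the full nonlinear equation. Such an operator is nonlocal, although the field is a local scalar potential.

(2) At any atom number, the condensate can be confined to any finite set of modes, with any coupling matrix, for any prescribed time. In particular, any mode can be created from the ground state.

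(3) The two-mode equations of Ref. [2] are realized at any atom number. One frequency suffices for modes with different winding numbers. For any other orthogonal pair, a second frequency is added.

(4) The field amplitude scales essentially as $\omega^{1/4}$, and this exponent is optimal for localized fields.

We use several known tools: Bragg coupling [12], polynomial representations of matrices [13], conjugation in the presence of growing gaps [14], multiphase expansions [15], and Zeno confinement [16]. The new steps are the synthesis of differential operators of any order from waves of one frequency, and the control of the nonlinear evolution under such waves.

## II. Coherent Modes

In oscillator units, the condensate wave function on $\mathbb R^3$ obeys

$$i\partial_t\psi=\left(H+g|\psi|^2+V\right)\psi,\qquad H=H_0+U,\qquad H_0=\frac{p^2}{2}+\frac12\sum_{l=1}^3\nu_l^2x_l^2. \tag{1}$$

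Here $p=-i\nabla$ and $\nu_l>0$. The coupling $g=4\pi a_sN/l_r$, with scattering length $a_s$, atom number $N$, and oscillator length $l_r$, is any real number. The real potential $U$ is smooth and bounded with all derivatives. In Secs. II–V it may also depend on time. The applied field is

$$V=\gamma(t)\left[V_1(x)\cos\omega t+V_2(x)\sin\omega t\right]. \tag{2}$$

The envelope $\gamma$ is smooth on $\mathbb R$, lies between 0 and 1, vanishes outside $(0,T)$, and does not depend on $\omega$. Given $\eta>0$, we call the field *admissible* if $V_1,V_2$ are real and smooth, and

$$|V_{1,2}|\le\omega^{1/4+\eta},\qquad V_{1,2}(x)=0\quad\text{for }|x|>\omega^\eta. \tag{3}$$

We may assume $\eta<1/4$.

Let $b_l$ be the ladder operators of $H_0$, let $\hat n=\sum b_l^\dagger b_l$, and let $\Pi_n$ project onto the shell $\hat n=n$. For integer $s\ge0$, the norm $\|\psi\|_s=\|(1+\hat n)^s\psi\|$ defines the space $X_s=H^{2s}\cap L^2(|x|^{4s}dx)$. The intersection of these spaces is the Schwartz space $\mathcal S$. The Sobolev and Moser inequalities give

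$$\|u\|_\infty\le C\|u\|_1,\qquad \|uv\|_s\le C_s\left(\|u\|_s\|v\|_1+\|u\|_1\|v\|_s\right)\quad(s\ge1). \tag{4}$$

For static $U$, a *coherent mode* is a normalized finite-energy solution of

$$\left(H+g|\varphi_n|^2\right)\varphi_n=E_n\varphi_n. \tag{5}$$

Every mode belongs to $\mathcal S$. Indeed, $H^1\subset L^6$ gives $H_0\varphi_n\in L^2$, so that $\varphi_n\in X_1$. Then Eqs. (4) and (5) raise $s$ by one at each step.

Put $f(\psi)=U\psi+g|\psi|^2\psi$. We shall repeatedly use a standard stability property.

**Lemma.** *Suppose that $A(t)$ has a propagator bounded by $C_0$ on $X_1$ during $[0,T]$. Let $i\partial_tu=Au+f(u)+r$, with $\|u(t)\|_1\le B$, and set*

$$e=\|\psi(0)-u(0)\|_1+\int_0^T\|r\|_1\,dt.$$

*If $e\le1/C$, the solution of $i\partial_t\psi=A\psi+f(\psi)$ exists on $[0,T]$, and $\|\psi-u\|_1\le Ce$. The constant $C$ depends only on $C_0,B,T,g$, and the norm of $U$ as a multiplier on $X_1$. If the propagator is bounded on every $X_s$, initial states bounded in $\mathcal S$ give solutions bounded in $\mathcal S$.*

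By Eq. (4), $f$ is Lipschitz on the ball of radius $B+1$ in $X_1$. The first claim follows by subtracting the Duhamel formulas and using Gronwall's inequality. The second follows in the same way from $\|f(\psi)\|_s\le C_s(1+\|\psi\|_1^2)\|\psi\|_s$.

We say that $\psi$ *follows $u$ with accuracy $\delta$* if $\psi$ exists on $[0,T]$ and

$$\sup_{0\le t\le T}\left(\|\psi-u\|+\|\psi-u\|_\infty\right)+\|\psi(T)-u(T)\|_1\le\delta. \tag{6}$$

The last term ensures that the energy is also accurate after the pulse.

**Theorem 1.** *Fix $g$, an envelope $\gamma$, and $\delta,\eta>0$. Let $K$ be a Hermitian operator of finite rank with range in $\mathcal S$. Let $\mathcal C\subset\mathcal S$ be a compact set of initial states for which*

$$i\partial_tu=\left(H+g|u|^2+\gamma^2K\right)u \tag{7}$$

*has solutions in $C([0,T];X_1)$. For every sufficiently large $\omega$, there is one admissible field such that, for all $\psi(0)=u(0)\in\mathcal C$, the solution of Eq. (1) follows $u$ with accuracy $\delta$.*

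The proof occupies Secs. III–V. All estimates there are uniform on $\mathcal C$.

## III. Polynomial Hamiltonian

We first replace $K$ by a differential operator. Let $\Pi=\Pi_0+\dots+\Pi_D$ and $K_D=\Pi K\Pi$, and denote the Fock states by $|\kappa\rangle$, with $\kappa$ a multi-index. Following the interpolation idea of Ref. [13], define

$$L_1=\sum_{|\kappa|,|\kappa'|\le D}\frac{\langle\kappa|K|\kappa'\rangle}{\sqrt{\kappa!\,\kappa'!}}\,(b^\dagger)^\kappa\,Q(\hat n)\,b^{\kappa'},\qquad Q(n)=\prod_{j=1}^D\left(1-\frac nj\right). \tag{8}$$

Acting on a Fock state with at most $D$ quanta, $b^{\kappa'}$ gives zero or a state with at most $D$ quanta. Among the latter, $Q(\hat n)$ retains only the vacuum, which arises only from $|\kappa'\rangle$. Hence $L_1\Pi=K_D$, and by symmetry $\Pi L_1=K_D$.

On higher shells $L_1$ is large and might amplify the norm $\|\cdot\|_1$. To prevent this, we put

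$$L=L_1+\lambda F(\hat n),\qquad F(n)=n^{2\ell}\prod_{j=0}^D(n-j), \tag{9}$$

where $\ell\ge1$ is an integer with $2\ell$ at least the degree of $L_1$ in $b,b^\dagger$. We still have $L\Pi=K_D$. The Appendix proves that, for $\lambda\ge\lambda(D)$, the operator $H_0+\gamma^2L$ has a propagator bounded on every $X_s$. Its bound on $X_1$ is $3e^{T\|K\|}$, where $\|K\|$ is the operator norm on $X_1$. This bound *does not depend on $D$*.

The projection of a solution of Eq. (7) satisfies

$$i\partial_t\Pi u=(H_0+\gamma^2L)\Pi u+f(\Pi u)+r,\qquad r=\gamma^2\Pi K(1-\Pi)u+\Pi f(u)-f(\Pi u).$$

By continuous dependence on initial data, the states $u(t)$ form a compact subset of $X_1$. Therefore $r$ and $(1-\Pi)u$ tend to zero uniformly in $X_1$ as $D\to\infty$.

By the Lemma, we can fix $D$ and $\lambda$ so that the solution of

$$i\partial_tv=\left(H+g|v|^2+\gamma^2L\right)v,\qquad v(0)=u(0), \tag{10}$$

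follows $u$ with accuracy $\delta/2$. The Lemma and Eq. (10) also give $v\in C^\infty([0,T];\mathcal S)$. It remains to realize the symmetric differential operator $L$, whose coefficients are polynomials.

## IV. Resonant Field

A travelling wave $2a(x)\cos(k\cdot x-\omega t)$ couples the condensate to atoms of momentum $k$. In second order it produces the energy shift $a(\omega-k^2/2-k\cdot p)^{-1}a$. Because of the Doppler term, this shift contains all powers of $p$. We shall combine waves so that only the desired powers survive.

The principal symbol of $L$ is a sum of terms $B(x)\xi^\kappa$, with real polynomials $B$. The symmetric operator

$$\tfrac14\left[(B+1)p^\kappa(B+1)-(B-1)p^\kappa(B-1)\right]=\tfrac12\left(Bp^\kappa+p^\kappa B\right)$$

has exactly such a principal symbol. Subtracting these operators and repeating, we write $L$ as a finite sum of terms

$$A(x)\,P(p)\,A(x), \tag{11}$$

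where $A$ is a real polynomial and $P$ is a real homogeneous polynomial.

Consider one term, with $P=\sum P_\kappa\xi^\kappa$ of degree $d$. Choose $\binom{d+3}{3}$ nonzero points $y_j\in\mathbb R^3$ such that a polynomial of degree at most $d$ is determined by its values at them. Almost every choice has this property. Every linear functional on such polynomials is then a combination of the evaluations at $y_j$. Take the functional that sends $y^\kappa$ to zero for $|\kappa|<d$ and to $\kappa!P_\kappa/d!$ for $|\kappa|=d$. Its real weights $h_j$ satisfy

$$\sum_jh_j(y_j\cdot\xi)^r=\begin{cases}0,&r<d,\\P(\xi),&r=d.\end{cases} \tag{12}$$

Do this for every term (11), discard the points of zero weight, and number the remaining ones by $j=1,\dots,J$. Let $A_j$ and $d_j$ be the polynomial $A$ and the degree $d$ of the term to which $j$ belongs. Put

$$\sigma_j=\frac{\operatorname{sgn}h_j}{|y_j|},\qquad n_j=\sigma_jy_j.$$

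Then $|n_j|=1$ and $h_j\sigma_j>0$.

The points can be chosen so that, in addition,

$$\Big|\sum_jm_jn_j\Big|^2\ne\sum_jm_j\qquad\text{for all }m\in\mathbb Z^J\setminus\{0,e_1,\dots,e_J\}, \tag{13}$$

where $e_j$ are the unit multi-indices. If $m$ has one nonzero entry, this is immediate. Otherwise, for each choice of signs, $\big|\sum\pm m_jy_j/|y_j|\big|^2$ is a nonconstant analytic function of the points on a connected domain. Equality then holds only on a null set, and there are countably many such sets to avoid.

From now on, let $d=\max d_j$ and $d'=\max\deg A_j$. Fix an integer $M\ge d+2$ with $(1+d+d')/(4M)<\eta$. Define a small parameter $\varepsilon$ and the waves by

$$\omega=\tfrac12\varepsilon^{-4M},\qquad k_j=\left(\varepsilon^{-2M}-\sigma_j\varepsilon^{-2}\right)n_j,\qquad a_j=\varepsilon^{-M-1-d_j}\sqrt{h_j\sigma_j}\,A_j(x). \tag{14}$$

The required field is

$$V=2\gamma(t)\,\chi(\varepsilon x)\sum_{j=1}^Ja_j(x)\cos\theta_j,\qquad\theta_j=k_j\cdot x-\omega t. \tag{15}$$

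The smooth cutoff $\chi$ equals one for $|x|\le1/2$ and zero for $|x|\ge1$.

This field has the form (2). Its radius is $\varepsilon^{-1}$ and its amplitude is $O(\varepsilon^{-M-1-d-d'})$, so it is admissible for large $\omega$. Its spatial derivatives obey

$$|\partial^\kappa V|\le C\omega^{(1+|\kappa|)/2}\qquad(|\kappa|\le2). \tag{16}$$

## V. Scale Separation

Since the field is large, second-order perturbation theory alone does not prove Theorem 1. We construct an approximate solution to high order and then prove its stability.

Omit the cutoff for the moment, and put $\Psi=\sum_m\psi_m(x,t)e^{im\cdot\theta}$. Equation (1) is satisfied if, for all $m\in\mathbb Z^J$,

$$\mathcal D_m\psi_m=(H-i\partial_t)\psi_m+g\left(|\Psi|^2\Psi\right)_m+\gamma\sum_ja_j\left(\psi_{m-e_j}+\psi_{m+e_j}\right), \tag{17}$$

where

$$\mathcal D_m=\omega\sum_jm_j-\tfrac12|k_m|^2-k_m\cdot p,\qquad k_m=\sum_jm_jk_j.$$

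We first solve Eq. (17) in formal powers of $\varepsilon$. At this stage, $O(\varepsilon^r)$ denotes a series with no powers below $r$. From Eq. (14),

$$\mathcal D_{e_j}=\sigma_j\varepsilon^{-2M-2}\left[1-\varepsilon^2y_j\cdot p+O(\varepsilon^{2M-2})\right]. \tag{18}$$

For the other $m\neq0$, condition (13) shows that $\mathcal D_m$ starts with a nonzero constant times $\varepsilon^{-4M}$. Thus every $\mathcal D_m$ with $m\ne0$ is inverted by a geometric series whose coefficients are differential operators. The inverse is $O(\varepsilon^{2M+2})$ for $m=e_j$ and $O(\varepsilon^{4M})$ otherwise. Also $a_j=O(\varepsilon^{-\mu})$, with $\mu=M+1+d$.

Regard $\psi_0$ as given. Multiply the equations with $m\ne0$ by $\mathcal D_m^{-1}$ and iterate, starting from zero. Each iteration raises the order of the difference between successive iterates by at least $2M+2-\mu\ge3$. We therefore obtain a formal solution with $\psi_m=O(\varepsilon^3)$ for $m\ne0$, and with finitely many harmonics at each order.

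The coefficients of this solution are polynomials, without constant term, in $\psi_0$, $\psi_0^*$, and their derivatives. They depend polynomially on $x$ and on $U$, $\gamma$, and their derivatives. Every term contains $\gamma$ or one of its derivatives. Hence *all harmonics with $m\ne0$ vanish at $t=0$ and $t=T$*.

For $m\notin\{0,e_1,\dots,e_J\}$, Eq. (17) gives $\psi_m=O(\varepsilon^{4M-\mu})$. Multiplied by any $a_j$, such a harmonic is $O(\varepsilon^{4M-2\mu})=O(\varepsilon^2)$. The indices $e_j\pm e_i$ are never unit multi-indices, so

$$\psi_{e_j}=\mathcal D_{e_j}^{-1}\left[\gamma a_j\psi_0+O(\varepsilon^2)\right].$$

Equations (18) and (12), with $2M-2-2d\ge2$, now yield

$$\sum_ja_j\mathcal D_{e_j}^{-1}a_j=\sum_jh_j\varepsilon^{-2d_j}A_j\left(1-\varepsilon^2y_j\cdot p\right)^{-1}A_j+O(\varepsilon^2)=L+O(\varepsilon^2).$$

All negative powers of $\varepsilon$ have cancelled. The component $m=0$ of Eq. (17) becomes

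$$i\partial_t\psi_0=\left(H+g|\psi_0|^2+\gamma^2L\right)\psi_0+\sum_{r\ge1}\varepsilon^r\mathcal R_r(\psi_0), \tag{19}$$

where the $\mathcal R_r$ are differential polynomials of the kind just described.

Substitute $\psi_0=v+\sum_{r\ge1}\varepsilon^rv_r$, with $v$ from Eq. (10). At order $r$ we obtain

$$i\partial_tv_r=(H+\gamma^2L)v_r+g\left(2|v|^2v_r+v^2v_r^*\right)+S_r,\qquad v_r(0)=0.$$

The source $S_r$ is determined by the lower orders and belongs to $C^\infty([0,T];\mathcal S)$. The propagator of $H_0+\gamma^2L$ and the remaining linear terms are bounded on each $X_s$. Hence $v_r\in C^\infty([0,T];\mathcal S)$, and the formal solution is complete.

Truncate $\Psi$ after the power $\varepsilon^{32M}$, substitute $\theta_j=k_j\cdot x-\omega t$, and call the result $\psi_a$. It is a finite sum, so the following estimates are actual bounds.

The coefficients of Eq. (17) lose at most $4M$ powers of $\varepsilon$. Taking the $X_1$ norm of the oscillating factors loses another $4M$. Restoring the cutoff causes an error smaller than any power of $\varepsilon$, since all profiles are Schwartz functions. Therefore $\psi_a$ solves Eq. (1) with the field (15) up to a residual $r_a$ with

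$$\|r_a\|_1\le C\varepsilon^{24M}\le C\omega^{-6}. \tag{20}$$

Moreover, $\psi_a(0)=v(0)$, and $\psi_a$ follows $v$ with accuracy $O(\varepsilon)$. We also have

$$\|\psi_a\|_1\le C\omega,\qquad|\partial^\kappa\psi_a|\le C\omega^{|\kappa|/2}\quad(|\kappa|\le2). \tag{21}$$

To estimate $w=\psi-\psi_a$, introduce the norm

$$\|w\|_*=\|w\|+\omega^{-2}\|H_0w\|.$$

It satisfies $\|w\|_*\le C\|w\|_1\le C'\omega^2\|w\|_*$. Since $\|\nabla w\|^2\le2\|w\|\,\|H_0w\|$, we also have $\|\nabla w\|\le\omega\|w\|_*$.

For a function $\phi$, the commutator is $[H_0,\phi]=-\nabla\phi\cdot\nabla-\frac12\nabla^2\phi$. Thus Eq. (16) gives

$$\omega^{-2}\|[H_0,V]w\|\le C\|w\|_*.$$

The propagator of $H_0+V$ is unitary on $L^2$, so this inequality bounds it by $e^{CT}$ in the norm $\|\cdot\|_*$, uniformly in $\omega$. By the same commutator formula and Eq. (21), multiplication by $U$, $\psi_a^2$, or $|\psi_a|^2$ is uniformly bounded in this norm.

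By Eq. (4), the terms of $f(\psi_a+w)-f(\psi_a)$ that are quadratic or cubic in $w$ have norm at most

$$C\left(\omega\|w\|_1^2+\|w\|_1^3\right)\le C\left(\omega^5\|w\|_*^2+\omega^6\|w\|_*^3\right).$$

As long as $\|w\|_*\le\omega^{-5}$, this is at most $C\|w\|_*$. Gronwall's inequality and Eq. (20) then give $\|w\|_*\le C\omega^{-6}$. For large $\omega$ the threshold $\omega^{-5}$ is never reached, so $\psi$ exists on $[0,T]$ and

$$\|\psi-\psi_a\|_1\le C\omega^{-4}.$$

Together with Sec. III, this proves Theorem 1.

## VI. Mode Equations

Let the trap now be static. Theorem 1 allows us to lower selected states far below all others, which suppresses the nonlinear leakage from them. This is a nonlinear form of Zeno confinement [16].

For two orthogonal modes, define the amplitudes of Ref. [2],

$$\alpha_{mn}=g\int|\varphi_m|^2\left(2|\varphi_n|^2-|\varphi_m|^2\right)dx.$$

After the detuning $\Delta$ is absorbed into the phase of $c_2$, the two-mode equations of that paper read

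$$i\dot c_1=\alpha_{12}|c_2|^2c_1+\tfrac12\beta c_2,\qquad i\dot c_2=\left(\alpha_{21}|c_1|^2-\Delta\right)c_2+\tfrac12\beta^*c_1, \tag{22}$$

with $|c_1|^2+|c_2|^2=1$.

**Theorem 2.** *Fix any real $g$ and any $T,\delta,\eta>0$. In each case below there are a number $\Lambda$ and an envelope such that, for all sufficiently large $\omega$, an admissible field has the stated property.*

*(a) Let $P$ project onto a finite-dimensional subspace $S\subset\mathcal S$, and let $K_1=PK_1P$ be Hermitian. For every normalized solution $z(t)\in S$ of*

$$i\partial_tz=P\left(H+g|z|^2\right)z+K_1z, \tag{23}$$

*the solution of Eq. (1) with $\psi(0)=z(0)$ follows $e^{i\Lambda t}z$ with accuracy $\delta$.*

*(b) Let $\varphi_1,\varphi_2$ be orthogonal modes and $\Delta$ be real. Let $W_1,W_2$ be real, smooth, and bounded with all derivatives, and put $\beta=\int\varphi_1^*(W_1-iW_2)\varphi_2\,dx$. Add $W_1\cos\Lambda t+W_2\sin\Lambda t$ to the field. For every solution of Eqs. (22), the condensate follows*

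$$c_1e^{3i\Lambda t}\varphi_1+c_2e^{2i\Lambda t}\varphi_2$$

*with accuracy $\delta$, provided that it starts from this state.*

To prove both parts, take $K=\Lambda K_0+K_1$, where $K_0$ has integer eigenvalues and is specified below. Put $W(\tau)=W_1\cos\tau+W_2\sin\tau$, with $W=0$ in case (a). First consider

$$i\partial_tu=\Lambda K_0u+\mathcal F(\Lambda t,u),\qquad\mathcal F(\tau,u)=\left(H+K_1+W(\tau)+g|u|^2\right)u. \tag{24}$$

The function $\mathcal G(\tau,z)=e^{i\tau K_0}\mathcal F(\tau,e^{-i\tau K_0}z)$ is a trigonometric polynomial in $\tau$. Let $\overline{\mathcal G}$ be its mean, and suppose that $z\in C^\infty([0,T];\mathcal S)$ solves $i\partial_tz=\overline{\mathcal G}(z)$. Define

$$z_\Lambda(t)=z(t)-\frac i\Lambda\int_0^{\Lambda t}\left[\mathcal G(\tau,z(t))-\overline{\mathcal G}(z(t))\right]d\tau.$$

The integrand has zero mean, so $z_\Lambda-z=O(1/\Lambda)$ in every $X_s$. Differentiation gives $i\partial_tz_\Lambda=\mathcal G(\Lambda t,z_\Lambda)+O(1/\Lambda)$ in every $X_s$.

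The propagator of $H_0+K$ is bounded on $X_1$ uniformly in $\Lambda$. Indeed, conjugation by $e^{i\Lambda tK_0}$ turns its generator into $H_0$ plus a uniformly bounded operator, because $e^{i\tau K_0}-1$ has finite rank and a Schwartz kernel. The Lemma, with $W(\Lambda t)$ included in $U$, therefore gives

$$\|u-e^{-i\Lambda tK_0}z\|_1\le C/\Lambda\qquad\text{for }u(0)=z(0). \tag{25}$$

In case (a), take $K_0=-P$. For $z\in S$ we have $\mathcal G=P\mathcal F(z)+e^{i\tau}(1-P)\mathcal F(z)$. The averaged equation is thus Eq. (23), which conserves the norm and has global solutions.

In case (b), let $P_n=|\varphi_n\rangle\langle\varphi_n|$, and take

$$K_0=-3P_1-2P_2,\qquad K_1=-E_1P_1-(E_2+\Delta)P_2.$$

For $z=c_1\varphi_1+c_2\varphi_2$, the function $\mathcal F(\tau,e^{-i\tau K_0}z)$ contains only the harmonics $e^{i\tau},\dots,e^{4i\tau}$. The component of $\mathcal G$ orthogonal to both modes therefore has zero mean. Projecting the harmonic $e^{3i\tau}$ on $\varphi_1$ gives

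$$i\dot c_1=\left[\langle\varphi_1|H|\varphi_1\rangle-E_1+g|c_1|^2\!\int|\varphi_1|^4+2g|c_2|^2\!\int|\varphi_1|^2|\varphi_2|^2\right]c_1+\tfrac12\beta c_2.$$

By Eq. (5) and the normalization, this is the first of Eqs. (22). Projecting the harmonic $e^{2i\tau}$ on $\varphi_2$ gives the second.

Now fix $\Lambda$ so that the error (25) is small, and take $\gamma=1$ outside two short switching intervals. The solution of Eq. (24) satisfies Eq. (7) with the residual $(1-\gamma^2)Ku$. Its time integral tends to zero with the switching time, so the Lemma applies again. Finally, use Theorem 1, with $\mathcal C$ the unit sphere of the span of the selected states. This proves Theorem 2.

The second frequency is unnecessary in an axially symmetric trap if the two modes have different winding numbers, as the ground state and a vortex do. In case (a), take

$$K_1=-E_1P_1-(E_2+\Delta)P_2+\tfrac12\beta|\varphi_1\rangle\langle\varphi_2|+\tfrac12\beta^*|\varphi_2\rangle\langle\varphi_1|.$$

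Angular integration removes all matrix elements in which the winding numbers do not balance, and Eq. (23) becomes exactly Eqs. (22). Thus *one monochromatic field realizes the two-mode equations, with any $\beta$ and $\Delta$, at any atom number*.

## VII. Population Dynamics

Since one field serves all initial amplitudes, the whole phase portrait of Ref. [2] carries over to Eq. (1), with accuracy $\delta$ during the time $T$. As an example, we recall its critical point.

Put $\alpha=(\alpha_{12}+\alpha_{21})/2$ and $\Delta=(\alpha_{21}-\alpha_{12})/2$, and start from $c_2=0$. For $q=|c_2|^2$ and $Z=\beta c_1^*c_2$, Eqs. (22) give

$$\dot q=-\operatorname{Im}Z,\qquad\dot Z=i(2q-1)\left(\alpha Z+\tfrac12|\beta|^2\right).$$

Hence $\operatorname{Re}Z=-\alpha q(1-q)$. Since $|Z|^2=|\beta|^2q(1-q)$, we obtain

$$\dot q^2=q(1-q)\left[|\beta|^2-\alpha^2q(1-q)\right]. \tag{26}$$

For $|\beta|<|\alpha|/2$, the population is locked at

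$$q\le\tfrac12\left(1-\sqrt{1-4|\beta|^2/\alpha^2}\right)<\tfrac12.$$

For $|\beta|>|\alpha|/2$, it reaches one at the time

$$T_*=\int_0^\pi\frac{d\theta}{\sqrt{|\beta|^2-\frac14\alpha^2\sin^2\theta}}.$$

Theorem 2 realizes both regimes however large the ratio $|\alpha|/\omega_{21}$ is.

Complete transfer requires neither symmetry nor orthogonality. Let $\varphi_1,\varphi_2\in\mathcal S$ be normalized and linearly independent, with phases chosen so that their scalar product is real. Let $P'$ project onto $\varphi_1-\varphi_2$, and use Theorem 2(a) on their span with $K_1=\pi P'/T$. Then $e^{-iTK_1}=1-2P'$ is a Householder reflection [17], which sends $\varphi_1$ to $\varphi_2$. The other terms of Eq. (23) are bounded on the unit sphere of $S$, so Duhamel's formula gives $z(T)=\varphi_2+O(T)$.

Consequently, *for every atom number, an arbitrarily short admissible monochromatic pulse converts the ground state into any coherent mode, up to a constant phase and an arbitrarily small error in $X_1$*.

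The sign of $g$ has played no role. With $S$ one-dimensional, Theorem 2(a) holds any normalized state in $\mathcal S$ nearly fixed, up to a phase, throughout the pulse. This includes attractive clouds that would otherwise collapse.

## VIII. Amplitude Threshold

We now show that the exponent in Eq. (3) cannot be reduced.

**Theorem 3.** *Let $g=0$ and $U=0$, and let $\psi(0)=\varphi$ be a normalized eigenstate of $H_0$ with energy $E$. Suppose that $|V_{1,2}|\le B$ and that $V_{1,2}$ vanish for $|x|>\rho\ge1$. For large $\omega$,*

$$\sup_{t\le T}\|\psi-e^{-iEt}\varphi\|\le C\left(\sqrt\zeta+\zeta\ln\omega\right),\qquad\zeta=\frac{B^2\rho}{\sqrt\omega}, \tag{27}$$

*where $C$ depends only on the trap, $E$, $T$, and the envelope.*

Let $I$ be the indicator of the ball $|x|\le\rho$, and let $Q_j$ project onto the energies $j\le H_0<j+1$. We first prove that, for large $j$,

$$\|IQ_j\|^2\le C\rho/\sqrt j. \tag{28}$$

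Every Fock state in this window has energy at least $j/3$ along some axis. Split the range of $Q_j$ into three orthogonal parts accordingly. In each part, enlarge the ball to the slab $|x_l|\le\rho$ across that axis. Components with different quantum numbers along the other two axes remain orthogonal on the slab. Each component contains a bounded number of Hermite functions of $x_l$, all of index $n\ge cj$.

A normalized Hermite function is bounded by $Cn^{-1/4}$ on $|y|\le\sqrt n$ [18]. Its weight in the slab is therefore at most $C\rho/\sqrt n$, which proves Eq. (28).

The first-order response is

$$\psi^{(1)}(t)=-i\int_0^te^{-i(t-t')H_0}V(t')e^{-iEt'}\varphi\,dt'=\sum_\pm G_\pm(t,H_0)\,\tfrac12(V_1\pm iV_2)\varphi.$$

Integration by parts gives $|G_\pm(t,E')|\le C/(1+|E'-E\mp\omega|)$. The term with $G_-$, and the windows with $j$ outside $[\omega/2,2\omega]$, thus contribute $O(B/\omega)$ in norm.

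For the remaining windows, Eq. (28) gives $\|Q_j(V_1+iV_2)\varphi\|\le C\sqrt\zeta$. Summing the orthogonal components gives the first bound below. Using Eq. (28) once more and summing by the triangle inequality gives the second:

$$\|\psi^{(1)}\|\le C\sqrt\zeta,\qquad\|I\psi^{(1)}\|\le\frac{CB\rho\ln\omega}{\sqrt\omega}.$$

The remainder $\psi-e^{-iEt}\varphi-\psi^{(1)}$ solves the driven linear equation with source $V\psi^{(1)}$ and zero initial value. By unitarity, its norm is at most $2TB\sup_t\|I\psi^{(1)}\|$. This proves Eq. (27).

If $B\le\omega^{1/4-\eta}$ and $\rho\le\omega^\eta$, then $\zeta\le\omega^{-\eta}$, and the field has no effect as $\omega\to\infty$. Theorem 1 therefore fails, already at $g=0$, for every exponent below $1/4$.

## IX. Conclusions

The limiting atom number of Ref. [2] belongs to the choice $\omega\approx\omega_{21}$. It does not limit monochromatic excitation in general. At high frequency, a field of the same form synthesizes any smooth Hamiltonian of finite rank, creates any coherent mode, and confines the condensate to selected modes for any prescribed time. The two-mode equations and their critical line are thereby realized in the full Gross-Pitaevskii equation at every interaction strength.

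The field is small compared with its frequency, but large compared with the trap level spacing. Its profile has structure on the scale $\omega^{-1/2}$ and, unlike the profiles of Refs. [4–7], depends on the target.

The construction is an existence proof. We have not estimated the frequency or the number of waves needed for a given accuracy, and both may be very large. The results concern finite times within the Gross-Pitaevskii description. The lower bound on the amplitude has been proved for the ideal gas only.

## Appendix

Here we prove the propagator bound used in Sec. III. Say that an operator $A$ has *order* $k$ if $\Pi_nA\Pi_{n'}$ vanishes when $|n-n'|$ exceeds a fixed number, and has norm at most $C(1+n)^k$. Orders add under multiplication. An operator of order zero is bounded on every $X_s$, and one of order $-1$ maps $X_s$ into $X_{s+1}$. The orders of $H_0$ and $L_1$ are $1$ and $\ell$.

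Since $L_1$ commutes with $\Pi$, we can write

$$L_1=K_D+L_d+R,\qquad L_d=\sum_{n>D}\Pi_nL_1\Pi_n,$$

where $R$ connects different shells above $D$. The product $\prod_{j=0}^D(n-j)$ is a strictly increasing nonnegative integer for $n\ge D$. Hence

$$F(n)-F(n')\ge n^{2\ell}\qquad(n>n'>D).$$

Define $G$ by

$$\Pi_nG\Pi_{n'}=\frac{\Pi_nR\,\Pi_{n'}}{\lambda\,[F(n')-F(n)]}\qquad(n\ne n',\ \ n,n'>D),$$

with all other blocks zero. Then $\lambda G$ is independent of $\lambda$ and has order $-\ell$. Also $[\lambda F(\hat n),G]=-R$ and $K_DG=GK_D=0$. With $L_0=K_D+L_d+\lambda F(\hat n)$, it follows that

$$(H_0+\gamma^2L)(1+G)=(1+G)(H_0+\gamma^2L_0)+\mathcal E,$$

$$\mathcal E=[H_0,G]+\gamma^2\left([L_d,G]+RG\right).$$

The operator $\mathcal E$ has order zero, and its norm on each $X_s$ is $O(1/\lambda)$.

For large $\lambda$, we have $\|G\|\le1/3$ on $X_0$ and $X_1$. The identity $(1+G)^{-1}=1-G(1+G)^{-1}$ then shows inductively that the inverse is bounded on every $X_s$.

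The operator $H_0+\gamma^2L_0$ is a direct sum of Hermitian matrices, one on the range of $\Pi$ and one on each higher shell. On the higher shells, its propagator preserves all norms $\|\cdot\|_s$. On the range of $\Pi$, it is bounded in every norm, and its bound on $X_1$ is $e^{T\|K\|}$.

Include the bounded term $(1+G)^{-1}\mathcal E$ by the Dyson series, and conjugate by $1+G$. This gives the propagator of $H_0+\gamma^2L$ on every $X_s$. Its norm on $X_1$ is at most

$$\tfrac43\cdot\tfrac32\,e^{T\|K\|}\left[1+O(1/\lambda)\right],$$

which is below $3e^{T\|K\|}$ for $\lambda\ge\lambda(D)$.
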